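\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline u}

\begin{document}

\title[Monge--Amp\`ere type equations on Hermitian manifolds]
{A short proof of the a priori estimates for Monge--Amp\`ere type equations on closed Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Sun's $C^\infty$ a priori estimates for the equation $\chi_u^n=\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha$ on a closed Hermitian manifold, under the cone condition. The second-order estimate comes from the test function $\log(1+\lambda_{\max})-Au$, in which the added $1$ absorbs the torsion by one Cauchy--Schwarz inequality. The uniform estimate then follows from the mean value inequality for subharmonic functions.
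\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected Hermitian manifold of complex dimension $n\ge2$. Let $\chi$ be a smooth real $(1,1)$-form, let $\psi>0$ be a smooth function, and let $1\le\alpha\le n$. Write $\ddc=\frac{\sqrt{-1}}2\p\bar\p$ and $\chi_u=\chi+\ddc u$. We consider
\begin{equation}\label{eq}
\chi_u^n=\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha,\qquad \chi_u>0,\qquad \sup_Mu=0 .
\end{equation}
The \emph{cone condition} asks for a function $\uu\in C^2(M)$ with
\begin{equation}\label{cone}
\chi_{\uu}>0,\qquad n\chi_{\uu}^{n-1}>(n-\alpha)\psi\,\chi_{\uu}^{n-\alpha-1}\wedge\omega^\alpha ,
\end{equation}
where the last term is zero if $\alpha=n$. We prove the main theorem of \cite{Sun1}, including its sharp second-order estimate.

\begin{theorem}[Sun]\label{main}
Assume the cone condition. Every smooth solution of \eqref{eq} satisfies
\begin{equation}\label{sharp}
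\chi_u\le Ce^{A(u-\inf_Mu)}\,\omega
\end{equation}
and $\|u\|_{C^k(M)}\le C(k)$ for all $k\ge0$. The constants $A$, $C$, $C(k)$ depend only on $(M,\omega)$, $\chi$, $\psi$ and $\uu$ (and $C(k)$ also on $k$).
\end{theorem}

The two existence theorems of \cite{Sun1} are deduced in Section~\ref{s:ex}.

\subsection*{Earlier work}
The case $\alpha=n$ is due to Yau \cite{Yau} for K\"ahler metrics and to Tosatti--Weinkove \cite{TW2} in general, after work of Cherrier \cite{Ch} and Guan--Li \cite{GL}. For K\"ahler metrics and constant $\psi$, the cone condition and the solvability are due to Song--Weinkove \cite{SW} for $\alpha=1$ and to Fang--Lai--Ma \cite{FLM} for $\alpha<n$. I know of three proofs of the $C^\infty$ estimates in full generality.

\begin{itemize}
\item Sun \cite{Sun1} proves \eqref{sharp}, sharpening an estimate of Guan--Sun \cite{GS}. He uses commutation formulas for the Chern connection, the strong concavity inequality of \cite{GLZ}, a lemma of \cite{FLM}, and the test function of Phong--Sturm \cite{PS}, which leads to two cases. The $C^0$ bound is then quoted from \cite[\S3]{TW1}, where it is obtained by Moser iteration and Gauduchon's theorem.
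\item Sun \cite{Sun2} proves the $C^0$ bound directly, by integration by parts and Moser iteration, and quotes the second-order estimate.
\item Sz\'ekelyhidi \cite{Sz} treats a much larger class of equations. He uses the Alexandrov--Bakelman--Pucci (ABP) principle for the $C^0$ bound, following B\l ocki. He then needs a second-order estimate of Hou--Ma--Wu type \cite{HMW}, a blow-up argument and a Liouville theorem. Guo--Song \cite{GuoSong2} recently gave a gradient estimate that avoids the Liouville theorem.
\end{itemize}

The shortest proof I can assemble from the literature combines the ABP argument of \cite{Sz}, the second-order estimate of \cite{GS} or \cite{Sun1}, and the complex Evans--Krylov theorem.

\subsection*{What is new}
The contribution is a simpler proof of the second-order and $C^0$ estimates, which are the substance of the theorem. There are three simplifications.

\begin{enumerate}
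\item[(1)] \emph{Adding $1$ absorbs the torsion.} We maximize $\log(1+\lambda_{\max})-Au$, where $\lambda_{\max}$ is the largest eigenvalue of $\chi_u$, and we use ordinary partial derivatives. The failure of the K\"ahler condition produces a bounded error $b$ in a third-order term $a$. It is removed by the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
\frac{|a+b|^2}{\lambda+1}\le\frac{|a|^2}{\lambda}+|b|^2\qquad(\lambda>0).
\end{equation}
This replaces the commutation formulas, the auxiliary nonlinear function of $u$ and the case distinction. The gradient of $u$ never appears.

\item[(2)] \emph{The mean value inequality gives the $C^0$ bound.} By \eqref{sharp}, the function $e^{-A(u-\inf u)}$ is uniformly quasi-plurisubharmonic. This observation replaces Moser iteration and Gauduchon's theorem, or the ABP argument.

\item[(3)] \emph{The two imported algebraic lemmas are not needed.} The Bochner formula replaces the inequality of \cite{GLZ}. The AM--GM inequality and a rank-one perturbation of $\chi$ replace the lemma of \cite{FLM}.
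\end{enumerate}

I have not found (1) or (2) in the literature, even for $\alpha=n$. The other ingredients adapt known ideas. The Bochner formula for elementary symmetric functions goes back to Lu \cite{Lu}, and Rubinstein \cite[\S7]{Ru} derives the Aubin--Yau inequality from a Chern--Lu formula. Maximizing over unit vectors is a classical device, used for instance in \cite{HMW}. The rank-one perturbation is in the spirit of the subsolutions of \cite{Sz}. Deducing the $C^0$ bound from \eqref{sharp} is an idea of Weinkove, developed in \cite{TW1}. Section~\ref{s:high} is the classical Evans--Krylov argument (compare \cite[\S17.4]{GT}) in a compact form, and I claim no novelty for it.

The method uses $\chi_u>0$ and does not recover the general theorem of \cite{Sz}. As in \cite{Sun1}, and unlike in \cite{Sz}, the $C^0$ bound depends on two derivatives of $\psi$.

\subsection*{What is quoted}
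No estimate for a nonlinear equation is quoted. Besides linear Schauder theory \cite[Ch.~6]{GT}, we use two textbook facts.

\smallskip\noindent
\emph{Bochner formula} \cite[Ch.~III, \S1]{Ko}. If $s$ is a holomorphic section of a Hermitian holomorphic vector bundle with Chern connection $\nabla$ and curvature $\Theta$, and $\xi$ is a holomorphic vector field, then
\begin{equation}\label{bochner}
\p_\xi\p_{\bar\xi}|s|^2=|\nabla_\xi s|^2-\langle\Theta(\xi,\bar\xi)s,s\rangle .
\end{equation}

\noindent
\emph{Weak Harnack inequality} \cite[Theorem~9.22]{GT}, used only in Section~\ref{s:high}. Let $L=\sum a^{kl}\p_k\p_l$ be uniformly elliptic on a Euclidean ball $B_{2r}$. If $v\ge0$ is smooth and $Lv\le K$ for a constant $K\ge0$, then
\begin{equation}\label{harnack}
\Big(\frac1{|B_r|}\int_{B_r}v^q\Big)^{1/q}\le C\Big(\inf_{B_r}v+Kr^2\Big),
\end{equation}
where $q,C>0$ depend only on the dimension and the ellipticity constants.

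\section{Setup and two pointwise inequalities}\label{s:setup}

By approximation we may take $\uu$ smooth. Replacing $\chi$ by $\chi_{\uu}$ and $u$ by $u-\uu-\sup(u-\uu)$ only changes the constants in Theorem~\ref{main}. So we assume $\uu=0$.

We identify a form $\frac{\sqrt{-1}}2\sum Y_{i\bar j}\,dz^i\wedge d\bar z^j$ with its Hermitian matrix, and we write $g_{i\bar j}$ for the matrix of $\omega$. For $Y>0$ put
\[
S(Y)=\binom n\alpha\frac{Y^{n-\alpha}\wedge\omega^\alpha}{Y^n}.
\]
This is the $\alpha$-th elementary symmetric function of the reciprocals of the eigenvalues of $Y$ with respect to $\omega$. At a point where $g_{i\bar j}=\delta_{ij}$, it is the sum of the principal $\alpha\times\alpha$ minors of $Y^{-1}$. The equation becomes
\[
S(X)=f,\qquad\text{where } X=\chi_u\ \text{ and }\ f=\binom n\alpha\psi^{-1}.
\]

\subsection*{The cone condition}
For a unit $(1,0)$-covector $\theta$ let $P_\theta=\frac{\sqrt{-1}}2\theta\wedge\bar\theta$. Since $P_\theta\wedge P_\theta=0$, the form
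$(\chi+RP_\theta)^n-\psi(\chi+RP_\theta)^{n-\alpha}\wedge\omega^\alpha$
is affine in $R$, with slope
\[
\big(n\chi^{n-1}-(n-\alpha)\psi\chi^{n-\alpha-1}\wedge\omega^\alpha\big)\wedge P_\theta>0 .
\]
The unit covectors form a compact set, so there is $R>0$ with $S(\chi+RP_\theta)<f$ for all $\theta$. By compactness again, there is $\eps>0$ with
\begin{equation}\label{cone2}
\chi>\eps\omega,\qquad S(\chi-\eps\omega+RP_\theta)\le f-\eps\quad\text{for all unit }\theta .
\end{equation}
From now on a constant is \emph{uniform} if it depends only on $(M,\omega)$, $\chi$, $\eps$, $R$ and bounds for $f$ and its derivatives. The letter $C$ denotes uniform positive constants.

\subsection*{Coordinates}
Fix finitely many holomorphic charts, each containing the closed ball of radius $3$, whose open unit balls cover $M$. Given a point $p$ in one of these balls of radius $3$, make an affine change of coordinates so that, at $p$,
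\[
g_{i\bar j}=\delta_{ij},\qquad X_{i\bar j}=\lambda_i\delta_{ij}.
\]
We call such coordinates \emph{adapted} at $p$. The change and its inverse are uniformly bounded, because the change takes $g(p)$ to the identity. Hence the partial derivatives of $g$, $\chi$ and $f$ at $p$ are uniformly bounded.

Put $\mu_i=1/\lambda_i$ and $\mu_I=\prod_{i\in I}\mu_i$, where $I$ always denotes an $\alpha$-element subset of $\{1,\dots,n\}$. Thus $\sum_I\mu_I=f$ at $p$. Define the linearized operator
\[
Lv=\sum_{i,j} F^{i\bar j}v_{i\bar j}=-\frac d{dt}\Big|_{t=0}S(X+t\,\ddc v).
\]
Differentiating the principal minors of the inverse matrix gives, at $p$,
\[
Lv=\sum_iF_i\,v_{i\bar i},\qquad F_i=\mu_i\sum_{I\ni i}\mu_I,\qquad 0<F_i\le\frac f{\lambda_i}.
\]
Let $\cF=1+\sum_iF_i$. For a constant vector $\xi\in\mathbb C^n$ write $X_{\xi\bar\xi}=\sum X_{i\bar j}\xi^i\bar\xi^j$.

\begin{lemma}\label{lem}
In adapted coordinates, the following hold at $p$ for every $(1,1)$-form $Y>0$ and every $\xi\in\mathbb C^n$:
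\begin{gather}
\sum_iF_i\,(Y_{i\bar i}-\lambda_i)\ge f-S(Y),\label{tangent}\\
LX_{\xi\bar\xi}\ge\sum_{i,j}F_i\,\frac{|\p_\xi X_{i\bar j}|^2}{\lambda_j}-C\cF|\xi|^2 .\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Let $T=T^{1,0}M$, and let $\p_I$ and $dz^I$ be the coordinate bases of $\Lambda^\alpha T$ and $\Lambda^\alpha T^*$. The principal minors of $Y^{-1}$ are the numbers $|dz^I|_Y^2$, so $S(Y)=\sum_I|dz^I|_Y^2$. The Cauchy--Schwarz and Hadamard inequalities give
\[
1\le|dz^I|_Y^2\,|\p_I|_Y^2\le|dz^I|^2_Y\prod_{i\in I}Y_{i\bar i}.
\]
Put $t_i=\mu_iY_{i\bar i}$. By AM--GM, $\prod_{i\in I}t_i^{-1}+\sum_{i\in I}t_i\ge\alpha+1$. Therefore
\[
|dz^I|_Y^2\ge\mu_I\prod_{i\in I}t_i^{-1}\ge\mu_I-\mu_I\sum_{i\in I}\mu_i(Y_{i\bar i}-\lambda_i).
\]
Summing over $I$ proves \eqref{tangent}.

For \eqref{second}, assume $|\xi|=1$. Give $\Lambda^\alpha T^*\otimes\Lambda^\alpha T$ the metric induced by $X$ on the first factor and by $\omega$ on the second. The identity $s=\sum_Idz^I\otimes\p_I$ is a holomorphic section, and $|s|^2=S(X)=f$ everywhere. By the coordinate formula for Chern curvature, the diagonal entries of $\Theta(\xi,\bar\xi)$ for the bundle $(T,X)$ at $p$ are
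\[
K_i=\mu_i\Big(-\p_\xi\p_{\bar\xi}X_{i\bar i}+\sum_j\mu_j|\p_\xi X_{i\bar j}|^2\Big).
\]
The corresponding entries $K_i'$ for $(T,\omega)$ are uniformly bounded. Curvature acts on tensors as a derivation, so the coefficient of $dz^I\otimes\p_I$ in $\Theta(\xi,\bar\xi)s$ is $\sum_{i\in I}(K_i'-K_i)$. The vectors $dz^I\otimes\p_J$ are orthogonal at $p$, with squared length $\mu_I$. Hence \eqref{bochner} gives
\[
\p_\xi\p_{\bar\xi}f\ge\sum_I\mu_I\sum_{i\in I}(K_i-K_i')
\ge\sum_iF_i\Big(-\p_\xi\p_{\bar\xi}X_{i\bar i}+\sum_j\mu_j|\p_\xi X_{i\bar j}|^2\Big)-Cf .
\]
Finally, $|\p_\xi\p_{\bar\xi}X_{i\bar i}-\p_i\p_{\bar i}X_{\xi\bar\xi}|\le C$, because the derivatives of $u$ cancel. This proves \eqref{second}.
\end{proof}

\section{The second-order estimate}\label{s:C2}

We first compute at an arbitrary point $p$, in adapted coordinates. Let $W=X_{1\bar1}+g_{1\bar1}$, so that $W(p)=\lambda_1+1$. Then
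\[
\p_iW=\p_1X_{i\bar1}+b_i,\qquad b_i=\p_i\chi_{1\bar1}-\p_1\chi_{i\bar1}+\p_ig_{1\bar1},\qquad|b_i|\le C .
\]
Use \eqref{second} with $\xi=\p_1$, keep only the terms with $j=1$, and apply \eqref{CS}:
\[
W\,L\log W=LW-\sum_iF_i\frac{|\p_iW|^2}{W}
\ge\sum_iF_i\Big(\frac{|\p_1X_{i\bar1}|^2}{\lambda_1}-\frac{|\p_1X_{i\bar1}+b_i|^2}{\lambda_1+1}\Big)-C\cF\ge-C\cF .
\]
Since $W(p)\ge1$ and $|L\log g_{1\bar1}|\le C\cF$, there is a uniform $C_0$ with
\begin{equation}\label{logW}
L\log(W/g_{1\bar1})\ge-C_0\cF .
\end{equation}

Next take $Y=\chi-\eps\omega+RP_{dz^1}$ in \eqref{tangent}. Here $Y_{i\bar i}-\lambda_i=-u_{i\bar i}-\eps+R\delta_{i1}$, and $f-S(Y)\ge\eps$ by \eqref{cone2}. Hence
\begin{equation}\label{Lu}
-Lu\ge\eps\cF-RF_1\ge\eps\cF-Rf/\lambda_1 .
\end{equation}

Now set $A=(C_0+1)/\eps$, and let
\[
Q(x,\xi)=\log\big(1+X_{\xi\bar\xi}(x)\big)-Au(x)
\]
attain its maximum over the $\omega$-unit vectors $\xi\in T_x^{1,0}M$, $x\in M$, at $(p,\xi_0)$. Then $\xi_0$ is an eigenvector of $X(p)$, so we can choose adapted coordinates with $\p_1=\xi_0$ at $p$. Evaluating $Q$ on the unit vector field $\p_1/\sqrt{g_{1\bar1}}$ shows that $\log(W/g_{1\bar1})-Au$ has a local maximum at $p$. By \eqref{logW} and \eqref{Lu},
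\[
0\ge L\big(\log(W/g_{1\bar1})-Au\big)\ge\cF-ARf/\lambda_1\ge1-ARf/\lambda_1\quad\text{at }p.
\]
Thus $\lambda_1\le AR\max f$, and so $Q\le\log(1+AR\max f)-A\inf u$ everywhere. This proves \eqref{sharp}.

\section{The uniform estimate}\label{s:C0}

Let $m=-\inf u$ and $w=e^{-A(u+m)}$, so that $w>0$ and $\max w=1$. Since $\ddc u\le X$, estimate \eqref{sharp} gives
\[
\ddc w\ge-Aw\,\ddc u\ge-AwX\ge-C\omega .
\]
Also $\ddc u>-\chi\ge-C\omega$. So in each of the fixed charts, for $v=u$ and for $v=w$, the function $v+C|z-x|^2$ is subharmonic. The mean value inequality gives
\begin{equation}\label{mean}
v(x)\le\frac1{|B_r|}\int_{B_r(x)}v+Cr^2\qquad(|x|<1,\ 0<r\le2).
\end{equation}

Apply \eqref{mean} to $w$ at a point where $w=1$, with a uniform $r$ such that $Cr^2\le\frac12$. This gives $\int_Mw\,\omega^n\ge1/C$.

Apply \eqref{mean} to $u\le0$ with $r=2$. This gives $\int_U|u|\le C(1+\inf_U|u|)$ for each unit ball $U$ of the cover. On one of these balls $\inf_U|u|=0$, and a bound for $\int_U|u|$ bounds $\inf_{U'}|u|$ on every ball $U'$ of the cover that meets $U$. Since $M$ is connected, $\int_M|u|\,\omega^n\le C$.

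Finally, $te^{-At}\le1/A$ for $t\ge0$, so
\[
mw=(u+m)w+|u|w\le 1/A+|u| .
\]
Integrating over $M$ gives $m\le C$.

By \eqref{sharp}, all the $\lambda_i$ are now bounded above. Since $\mu_I\le f$ for every $I$, they are also bounded below. We have proved
\begin{equation}\label{bounds}
|u|\le C,\qquad C^{-1}\omega\le X\le C\omega .
\end{equation}

\section{Higher-order estimates}\label{s:high}

Work in the ball of radius $3$ of one of the fixed charts. Regard $X$ as a matrix-valued function, and let $\|\cdot\|$ be the operator norm. By \eqref{bounds}, $L$ is uniformly elliptic. Lemma~\ref{lem} gives
\begin{equation}\label{EK}
LX_{\xi\bar\xi}\ge-C\quad(|\xi|=1),\qquad \sum_{i,j} F^{i\bar j}(y)\big(X(x)-X(y)\big)_{i\bar j}\ge-C|x-y| .
\end{equation}
For the second inequality, apply \eqref{tangent} at $y$ to the form $Y$ with matrix $X(x)$. We have $S(Y)\le f(x)+C|x-y|$, because $g$ is Lipschitz and $X(x)^{-1}$ is bounded.

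\subsection*{Finitely many directions suffice}
Let $D=X(x)-X(y)$ and $t=\max_{|\xi|=1}(D_{\xi\bar\xi})^+$. The matrix $t\,\mathrm{Id}-D$ is semipositive, so ellipticity and \eqref{EK} give
\[
\|t\,\mathrm{Id}-D\|\le C\sum_{i,j} F^{i\bar j}(y)(t\,\mathrm{Id}-D)_{i\bar j}\le C(t+|x-y|).
\]
Hence $\|D\|\le C_1(t+|x-y|)$ with $C_1$ uniform. Fix a finite $\frac1{4C_1}$-net $\Xi$ in the unit sphere of $\mathbb C^n$. Then $t\le\max_{\xi\in\Xi}(D_{\xi\bar\xi})^++\|D\|/(2C_1)$, and therefore
\begin{equation}\label{net}
\|X(x)-X(y)\|\le2C_1\Big(\max_{\xi\in\Xi}\big(X_{\xi\bar\xi}(x)-X_{\xi\bar\xi}(y)\big)^++|x-y|\Big).
\end{equation}

\subsection*{Decay of oscillation}
Fix $x_0$ with $|x_0|<1$, and write $B_r=B_r(x_0)$. For $0<r\le2$ put
\[
h_\xi(r)=\sup_{B_r}X_{\xi\bar\xi},\qquad \Phi(r)=\sum_{\xi\in\Xi}\big(h_\xi(r)-X_{\xi\bar\xi}(x_0)\big).
\]
Let $r\le1$ and $E=\Phi(2r)-\Phi(r)+r$. For $\xi\in\Xi$, the function $v_\xi=h_\xi(2r)-X_{\xi\bar\xi}$ satisfies $v_\xi\ge0$ and $Lv_\xi\le C$ on $B_{2r}$, and $\inf_{B_r}v_\xi\le E$. By \eqref{harnack}, the mean of $\sum_{\xi\in\Xi} v_\xi^q$ over $B_r$ is at most $CE^q$. So there is a point $y\in B_r$ at which $v_\xi(y)\le CE$ for all $\xi\in\Xi$.

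Now \eqref{net} gives $\|X(x)-X(y)\|\le CE$ for all $x\in B_{2r}$. Thus $\Phi(2r)\le C_2E$ for a uniform $C_2>1$, that is,
\[
\Phi(r)\le(1-C_2^{-1})\,\Phi(2r)+r .
\]
Choose $\beta\in(0,1)$ with $2^\beta(1-C_2^{-1})<1$. Since $\Phi$ is nondecreasing and $\Phi(2)\le C$, iteration gives $\Phi(r)\le Cr^\beta$. Then \eqref{net} with $y=x_0$ gives $\|X(x)-X(x_0)\|\le C|x-x_0|^\beta$ on $B_1$. So $X$ is uniformly bounded in $C^\beta(M)$.

\subsection*{Bootstrapping}
Schauder's estimate for $\sum g^{i\bar j}u_{i\bar j}=\operatorname{tr}_\omega(X-\chi)$ now bounds $u$ in $C^{2,\beta}$. Differentiate $S(X)=f$ in a real coordinate direction $e$. This gives $L(\p_eu)=G$, where $G$ and the coefficients of $L$ are smooth functions of $(z,X)$ determined by the data. If $u$ is bounded in $C^{k,\beta}$ with $k\ge2$, then $G$ and the coefficients are bounded in $C^{k-2,\beta}$, and Schauder's estimate bounds $u$ in $C^{k+1,\beta}$. Induction on $k$ completes the proof of Theorem~\ref{main}.\qed

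\section{The existence theorems}\label{s:ex}

For completeness we deduce \cite[Theorems~1.2 and~1.3]{Sun1}. The two-stage path below is Sun's. A necessary and sufficient condition for solvability was later found by Guo--Song \cite{GuoSong1}.

\begin{corollary}[Sun]
Assume the cone condition \eqref{cone} and one of the following:
\begin{enumerate}
\item[(i)] $\chi^n\le\psi\,\chi^{n-\alpha}\wedge\omega^\alpha$ at every point where $\chi>0$;
\item[(ii)] $\omega$ and $\chi$ are K\"ahler, and $\psi\ge c:=\int_M\chi^n\big/\int_M\chi^{n-\alpha}\wedge\omega^\alpha$.
\end{enumerate}
Then there is exactly one pair $(u,b)\in C^\infty(M)\times\mathbb R$ that solves \eqref{eq} with $e^{-b}\psi$ in place of $\psi$.
\end{corollary}

\begin{proof}
Since $F_i>0$, the function $S$ is strictly decreasing on positive forms. Each hypothesis implies, for smooth $v$:
\begin{equation}\label{H}
\text{if }\chi_v>0,\text{ then }S(\chi_v)\ge f\text{ at some point.}
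\end{equation}
Under (i), take a maximum point of $v$, where $0<\chi_v\le\chi$. Under (ii), Stokes' theorem gives $\int\chi_v^n=c\int\chi_v^{n-\alpha}\wedge\omega^\alpha\le\int\psi\,\chi_v^{n-\alpha}\wedge\omega^\alpha$. Property \eqref{H} is unchanged when $\chi$ is replaced by $\chi_{\uu}$, so we again assume $\uu=0$.

Let $f_0=S(\chi)$. With $R$ as in Section~\ref{s:setup}, the continuous function $h=\max_{|\theta|=1}S(\chi+RP_\theta)$ satisfies $h<\min(f_0,f)$. Choose a smooth $f_*$ with $h<f_*<\min(f_0,f)$, and decrease $\eps$ so that \eqref{cone2} holds for $f_*$. Let $f_t$ run linearly from $f_0$ to $f_{1/2}=f_*$, and then linearly to $f_1=f$. Consider
\[
S(\chi_u)=e^bf_t,\qquad\chi_u>0,\qquad \sup_M u=0,
\]
with unknowns $(u,b)$. The pair $(0,0)$ is a solution at $t=0$. We show that the set of $t\in[0,1]$ admitting a smooth solution is closed and open.

\emph{Closedness.} At a minimum point of $u$ we have $e^bf_t\le f_0$, so $b\le C$. If $t\le\frac12$, then $e^bf_t\ge f_0\ge f_t$ at a maximum point of $u$. If $t\ge\frac12$, then $e^bf_t\ge f\ge f_t$ at some point, by \eqref{H}. In both cases $b\ge0$. Hence $e^bf_t\ge f_*$, and \eqref{cone2} holds for $e^bf_t$ with the same $\eps$ and $R$. So \eqref{bounds} and the $C^k$ estimates are uniform in $t$, and the Arzel\`a--Ascoli theorem applies.

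\emph{Openness.} Up to the factor $-e^{-b}$, the derivative of $(u,b)\mapsto e^{-b}S(\chi_u)$ is
\[
(C^{2,\beta}(M)/\mathbb R)\times\mathbb R\to C^\beta(M),\qquad(v,a)\mapsto Lv+aS(\chi_u).
\]
It has the same Fredholm index as $L\colon C^{2,\beta}\to C^\beta$, which is zero because $L-1$ is invertible. If $Lv+aS(\chi_u)=0$, then evaluating at a maximum and a minimum of $v$ gives $a=0$, and $v$ is constant by the strong maximum principle. So the derivative is invertible. The inverse function theorem and elliptic regularity give openness.

\emph{Uniqueness.} Let $(u,b)$ and $(u',b')$ be two solutions. Evaluating at a maximum and a minimum of $u'-u$ gives $b=b'$. Then \eqref{tangent} with $Y=\chi_{u'}$, and with $e^bf$ in place of $f$, gives $L(u'-u)\ge0$. So $u'-u$ is constant, and it vanishes by the normalization.
\end{proof}

\end{document}
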